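\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\GL{{\mathrm{GL}}}
\newcommand\SL{{\mathrm{SL}}}
\newcommand\cA{{\mathcal A}}
\newcommand\cM{{\mathcal M}}
\newcommand\HH{{\mathcal H}}
\newcommand\OO{{\mathcal O}}
\newcommand\NN{{\mathcal N}}
\newcommand\h{\mathrm{h}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Integral points on modular curves]{A short proof of Sha's bounds for integral points on modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sha's effective bounds for the $j$-invariant of $S$-integral points on modular curves with at least three cusps. One argument covers all levels, and it removes the need to raise the level when the level is a prime power.
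\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $N\ge2$, put $\zeta=\exp(2\pi i/N)$, and let $G$ be a subgroup of $\GL_2(\Z/N\Z)$ with $-1\in G$. It defines a modular curve $X_G$ over $\Q(\zeta)^{\det G}$. The poles of the function $j$ on $X_G$ are the cusps, and $\nu_\infty(G)$ denotes their number.

Consider a number field $K_0\supseteq\Q(\zeta)^{\det G}$ and a finite set $S_0$ of its places, including the infinite ones. A point $P\in X_G(K_0)$ is \emph{$S_0$-integral} if $j(P)$ is an $S_0$-integer. We write $\h(P)$ for the absolute logarithmic height of $j(P)$.

When $\nu_\infty(G)\ge3$, there are finitely many such points by Siegel's theorem \cite{Si29}, and Bilu \cite{Bi95,Bi02} showed that Baker's method bounds their heights effectively. Bajolet and Sha \cite{BS} computed a bound for the curves $X_{\mathrm{ns}}^+(p)$, and Sha \cite{Sha} then treated the general case. Cai \cite{Cai} followed Sha's argument to obtain a numerical constant. Under the additional Runge condition, much smaller bounds are due to Bilu and Parent \cite{BP} and to Zywina \cite{Zy}.

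The purpose of this paper is to give a simpler proof of Sha's results, which we now state.

\begin{theorem}\label{main1}
Suppose that $\nu_\infty(G)\ge3$, that $K_0\subseteq\Q(\zeta)$, and that $S_0$ contains no finite place. Then every $S_0$-integral point $P$ of $X_G$ satisfies
$$
\h(P)\le C^{\varphi(N)}N^{\frac32\varphi(N)+10}(\log N)^{\frac52\varphi(N)-2}.
$$
Here $\varphi$ is Euler's function and $C$ is an effective absolute constant.
\end{theorem}

In general, let $d_0$ and $D_0$ be the degree and the discriminant of $K_0$, and let $s_0=|S_0|$. Let $p$ be the largest residue characteristic of a finite place in $S_0$, or $p=1$ if there is no such place. With $\NN(v)$ the absolute norm of a finite place $v$, put
$$
E=N^{d_0N}|D_0|^{\varphi(N)},\qquad
\Delta=d_0^{-d_0}\sqrt E\,(\log E)^{d_0\varphi(N)}\Bigl(\prod_{v\in S_0,\ v\nmid\infty}\log\NN(v)\Bigr)^{\varphi(N)}.
$$

\begin{theorem}\label{main2}
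Suppose that $\nu_\infty(G)\ge3$. Then every $S_0$-integral point $P$ of $X_G$ satisfies
$$
\h(P)\le(Cd_0s_0N^2)^{2s_0N}(\log(d_0N))^{3s_0N}p^{d_0N}\Delta,
$$
with an effective absolute constant $C$.
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{Sha}, without the hypothesis made there that $N$ is not a prime power. For prime powers, \cite[Theorem 1.3]{Sha} gives the same bounds with $N$ replaced by $M=2N$ or $M=3N$. That statement follows too, because the preimage of $G$ in $\GL_2(\Z/M\Z)$ defines the same curve.

The general plan is Bilu's. A point of large height is close to a cusp at some place. A modular unit with value $1$ at that cusp then takes a value too close to $1$ for Baker's inequality. As in \cite{KL,BP,Sha}, the unit is a product of Siegel functions. The argument is shortened at four points.

\begin{enumerate}
\item A single resolvent polynomial gives the integrality of the values of Siegel functions, their local expansions and their heights (Proposition \ref{values}). The $v$-adic neighbourhoods of the cusps and the local estimates of \cite{BP} are not needed.
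\item The unit is obtained by M\"obius inversion of one classical Fourier series (Proposition \ref{unit}). We do not invoke the Manin--Drinfeld theorem or the rank theorem of Kubert and Lang.
\item One estimate shows both that its value is close to $1$ and that it differs from $1$ (Lemma \ref{close}), so there is no degenerate case. The use of Liouville's inequality on a first non-zero coefficient comes from \cite[Section 8]{Sha}, where a suggestion of Bilu is acknowledged. We apply it to the unit itself instead of its logarithm.
\item The value need not be an $S$-unit. We adjoin it to the group of $S$-units and reduce the resulting lattice (Proposition \ref{approx}). This device is due to Pasten \cite[Lemma 2.5]{Pa}, who used it for Thue--Mahler equations, following ideas of Okazaki \cite{Ok}. Here it makes the primes dividing $N$ harmless, so no distinction between levels arises.
\end{enumerate}

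The last point also lets us avoid a rank assertion in \cite{Sha} that fails for some composite levels; see Remark \ref{rank}. No result of \cite{Sha} or \cite{BP} is used. Beyond textbook facts, we rely on the transformation law \eqref{law} and on the general results listed at the start of Section \ref{baker}.

\section{Notations and conventions}\label{notation}

The letter $C$ denotes a large effective absolute constant, which may change from one occurrence to the next. The constants implied by $\ll$ and $O(\cdot)$ are also effective and absolute.

Number fields are subfields of $\bar\Q\subset\C$. Absolute values $|\cdot|_v$ extend the standard ones of $\Q$. For a field $K$ of degree $d$ with local degrees $d_v$, and for $\alpha\in K^*$, we have
$$
d\,\h(\alpha)=\sum_vd_v\log^+|\alpha|_v=\frac12\sum_vd_v\bigl|\log|\alpha|_v\bigr|.
$$
Liouville's inequality states that $|\alpha|_v\ge\exp(-d\,\h(\alpha))$ for every $v$. For an absolute value $v$ of $\bar\Q$, the completion of $\bar\Q$ is denoted by $\C_v$.

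For $\tau$ in the upper half-plane $\HH$, put $t=\exp(2\pi i\tau/N)$ and $q=t^N$. We identify a modular function of level $N$ with its Laurent series in $t$. If $f\in\Z[\zeta]((t))$ and $z\in\C_v$, then $f[z]$ is the sum of this series at $t=z$.

Put $G_1=G\cap\SL_2(\Z/N\Z)$, and let $\Gamma$ be its preimage in $\SL_2(\Z)$. Let $\cM$ be the set of columns of exact order $N$ in $(\Z/N\Z)^2$; these are the reductions of the first columns of matrices in $\SL_2(\Z)$. We use the following standard description of $X_G$; see \cite[Chapters 1 and 6]{Sh} or \cite[Section 2]{BBM}.
\begin{itemize}
\item The non-cuspidal complex points of $X_G$ form the quotient $\Gamma\backslash\HH$.
\item The function field of $X_G$ over $\Q(\zeta)$ consists of the modular functions for $\Gamma$ that lie in $\Q(\zeta)((t))$.
\item The number of $G_1$-orbits in $\cM$ is $\nu_\infty(G)$.
\end{itemize}
Orders at cusps are always computed on $X(N)$. This curve has fewer than $N^2$ cusps, and for $\sigma\in\SL_2(\Z)$ the order of $f$ at $\sigma\infty$ is the order in $t$ of $f\circ\sigma$.

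\section{Preparations}

\subsection{Siegel functions}

Let $\cA$ be the set of \emph{all} non-zero rows in $(\Z/N\Z)^2$. Define $\beta:\Z/N\Z\to\Z$ by
$$
\beta(k)=6k^2-6kN+N^2\qquad(0\le k<N),
$$
so that $|\beta(k)|\le N^2$. For $a=(k,l)\in\cA$ with $0\le k<N$, put
\begin{equation}\label{product}
u_a=\zeta^{6kl}\,t^{\beta(k)}\prod_{n\ge0}(1-\zeta^lt^{nN+k})^{12N}(1-\zeta^{-l}t^{nN+N-k})^{12N}.
\end{equation}
This is the $12N$-th power of the Siegel function of index $(k/N,l/N)$. It is holomorphic and nowhere zero on $\HH$, and by \cite[Chapter 2, \S1]{KL},
\begin{equation}\label{law}
u_a\circ\sigma=u_{a\sigma}\qquad(\sigma\in\SL_2(\Z)).
\end{equation}
In particular, if $c$ is the first column of $\sigma$, then $u_a$ has order $\beta(ac)$ at $\sigma\infty$.

Write $u_a=\gamma_at^{\beta(k)}f_a$, where $f_a$ has constant term $1$. The number $\gamma_a$ is a power of $\zeta$ if $k\ne0$, and equals $(1-\zeta^l)^{12N}$ if $k=0$. Thus $\gamma_a\in\Z[\zeta]$ and $\h(\gamma_a)\ll N$. Since $\prod_{l=1}^{N-1}(1-\zeta^l)=N$, we have
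\begin{equation}\label{gamma}
\prod_{a\in\cA}\gamma_a=(\text{root of unity})\cdot N^{12N}.
\end{equation}
The series $f_a$ is a product of factors $1-\zeta^bt^m$, in which each exponent $m\ge1$ occurs at most $24N$ times. Hence $f_a$ and $f_a^{-1}$ lie in $\Z[\zeta][[t]]$ and converge in the open unit disc of every $\C_v$.

\subsection{Values at a point}

\begin{proposition}\label{values}
Let $\tau_0\in\HH$ be such that $y=j(\tau_0)$ is algebraic, and put $\alpha_a=u_a(\tau_0)$ for $a\in\cA$.

{\rm(i)} The numbers $\alpha_a$ and $N^{12N}/\alpha_a$ are integral over $\Z[y]$.

{\rm(ii)} Let $v$ be an absolute value of $\bar\Q$ that is infinite or satisfies $|y|_v>1$. Then there are $\sigma\in\SL_2(\Z)$ and $z\in\C_v$, with $0<|z|_v<1$, such that
$$
\alpha_a=u_{a\sigma}[z]\quad\text{for all }a\in\cA,\qquad -N\log|z|_v=\log^+|y|_v+O(1).
$$

{\rm(iii)} We have $\h(\alpha_a)\ll N(\h(y)+1)$.
\end{proposition}

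\begin{proof}
An $\SL_2(\Z)$-invariant holomorphic function on $\HH$ that lies in $\Z[\zeta]((t))$ belongs to $\Z[\zeta][j]$. Indeed, it is a series in $q$, and its polar part can be removed using powers of $j=q^{-1}+744+\cdots\in\Z((q))$. By \eqref{law}, this applies to $\prod_au_a$, and to the coefficients of the resolvent
$$
\Psi=\prod_{\sigma\in\SL_2(\Z/N\Z)}\Bigl(X-\sum_{a\in\cA}u_{a\sigma}X_a\Bigr),
$$
a polynomial in the indeterminates $X$ and $X_a$.

(i) Setting one $X_a$ equal to $1$ and the others equal to $0$ shows that $u_a$ is integral over $\Z[j]$. The product $\prod_au_a$ is a polynomial in $j$ without zeros, so it is the constant \eqref{gamma}. Both assertions follow.

(ii) We first solve $j[z]=y$. If $v$ is finite, we invert the series $1/j\in q+q^2\Z[[q]]$ and take an $N$-th root. This gives a solution with $|z|_v^{-N}=|y|_v$. If $v$ is infinite, then $\C_v\simeq\C$, and the standard fundamental domain gives a solution with $|z|_v^N\le\exp(-\pi\sqrt3)<1/2$. Since $j-q^{-1}$ is bounded for $|q|\le1/2$, we get $|z|_v^{-N}=|y|_v+O(1)$. In both cases $z$ has the stated size.

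The coefficients of $\Psi$ are polynomials in $j$, and $j(\tau_0)=j[z]$. Therefore
$$
\prod_\sigma\Bigl(X-\sum_a\alpha_{a\sigma}X_a\Bigr)=\prod_\sigma\Bigl(X-\sum_au_{a\sigma}[z]X_a\Bigr)
$$
as polynomials over $\C_v$. By unique factorization, $X-\sum_a\alpha_aX_a$ is one of the factors on the right. This gives $\sigma$.

(iii) For finite $v$ we have $|\alpha_a|_v\le\max\{1,|y|_v\}^N$. This follows from (i) if $|y|_v\le1$, and otherwise from $|u_{a\sigma}[z]|_v\le|z|_v^{-N^2}=|y|_v^N$. For infinite $v$, the choice of $z$ above and \eqref{product} give
$$
|\alpha_a|_v\le|z|_v^{-N^2}\prod_{n\ge0}(1+2^{-n})^{24N}\le\bigl(C\max\{1,|y|_v\}\bigr)^N.
$$
Summing the logarithms over the places of $\Q(y,\alpha_a)$ gives the result.
\end{proof}

\subsection{Modular units on $X_G$}

In this subsection we assume that $\nu_\infty(G)\ge3$, and we fix $\sigma\in\SL_2(\Z)$.

\begin{proposition}\label{unit}
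There are integers $m_a$, with $|m_a|\le N^4$, such that $U=\prod_{a\in\cA}u_a^{m_a}$ is a non-constant function in $\Q(\zeta)(X_G)$ of order $0$ at $\sigma\infty$.
\end{proposition}

\begin{proof}
For a $G_1$-orbit $\OO$ of rows and a column $c\in(\Z/N\Z)^2$, put
$$
\delta_\OO(c)=\sum_{a\in\OO}\beta(ac).
$$
This is an integer of absolute value at most $N^4$. If $\OO\ne\{0\}$, then $u_\OO=\prod_{a\in\OO}u_a$ lies in $\Q(\zeta)(X_G)$ by \eqref{law}, and its orders at the cusps are the values of $\delta_\OO$ on $\cM$.

The Fourier series of the Bernoulli polynomial $T^2-T+\frac16$ and its M\"obius inversion read
$$
\beta(k)=\frac{6N^2}{\pi^2}\sum_{n\ge1}\frac{\cos(2\pi nk/N)}{n^2},\qquad
\cos\frac{2\pi k}N=\frac{\pi^2}{6N^2}\sum_{n\ge1}\frac{\mu(n)}{n^2}\beta(nk).
$$
Both series converge absolutely. Grouping the terms of the second by $n$ modulo $N$, we see that the real span of the functions $c\mapsto\beta(ac)$, $a\in(\Z/N\Z)^2$, contains all the functions $c\mapsto\cos(2\pi ac/N)$. So it contains every even real function on $(\Z/N\Z)^2$.

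Every $G_1$-invariant function is even, as $-1\in G_1$. Averaging over $G_1$, we conclude that the $\delta_\OO$ span the $G_1$-invariant functions. Their restrictions to $\cM$ therefore span a space of dimension $\nu_\infty(G)\ge3$. After discarding the orbit $\{0\}$, we still have two orbits $\OO,\OO'$ such that $\delta_\OO$ and $\delta_{\OO'}$ are linearly independent on $\cM$.

Let $c$ be the first column of $\sigma$. Take $U=u_\OO$ if $\delta_\OO(c)=0$, and otherwise take
$$
U=u_\OO^{\,\delta_{\OO'}(c)}\,u_{\OO'}^{-\delta_\OO(c)}.
$$
The order of $U$ is zero at $\sigma\infty$. By linear independence it is non-zero at some cusp.
\end{proof}

For this function $U$ we can write
\begin{equation}\label{defF}
U\circ\sigma=\gamma F,\qquad\gamma=\prod_{a\in\cA}\gamma_{a\sigma}^{m_a}\in\Q(\zeta)^*,\qquad F=\prod_{a\in\cA}f_{a\sigma}^{m_a}.
\end{equation}

\begin{lemma}\label{close}
Let $v$ be any absolute value of $\bar\Q$, and let $z\in\C_v$ satisfy $0<|z|_v\le\exp(-N^{15})$. Then
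$$
0<|F[z]-1|_v\le|z|_v^{1/2}.
$$
\end{lemma}

\begin{proof}
Write $F=1+\sum_{k\ge n}c_kt^k$, with $c_k\in\Z[\zeta]$, $n\ge1$ and $c_n\ne0$. Since $\sum_a|m_a|\le N^6$, the order of $U$ at each cusp is at most $N^8$ in absolute value. So $U$ has at most $N^{10}$ poles on $X(N)$, counted with multiplicity. As $U-\gamma$ has a zero of order $n$, we get $n\le N^{10}$.

The series $F$ and its Galois conjugates are products of factors $(1-\zeta^bt^m)^{\pm1}$, in which each $m\ge1$ occurs at most $L=24N^7$ times. They are thus majorized coefficientwise by $\prod_m(1-t^m)^{-L}$. An integer $k$ has at most $2^k$ partitions, so this product is majorized by $(1-2t)^{-L}$, and hence by $(1-2Lt)^{-1}$. Put $A=N^{13}\ge2L$. Then all conjugates of the algebraic integer $c_k$ have modulus at most $A^k$. Consequently $|c_k|_v\le A^k$, and Liouville's inequality gives
$$
|c_n|_v\ge A^{-n\varphi(N)}\ge A^{-n(N-1)}.
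$$

Put $\varepsilon=|z|_v$. We have $2A^{nN+1}\le N^{14N^{11}}<\exp(N^{15})\le\varepsilon^{-1}$. It follows that
$$
\Bigl|\sum_{k>n}c_kz^k\Bigr|_v\le2(A\varepsilon)^{n+1}<A^{-n(N-1)}\varepsilon^n\le|c_nz^n|_v,
$$
so $F[z]\ne1$. Finally, $|F[z]-1|_v\le2A\varepsilon\le\varepsilon^{1/2}$.
\end{proof}

\begin{remark}\label{rank}
Rows of exact order $N$ do not suffice in Proposition \ref{unit}. Let $N=6$, and let $G$ be the kernel of reduction modulo $2$, so that $X_G=X(2)$ has three cusps. The values $\beta(0),\dots,\beta(5)$ are $36,6,-12,-18,-12,6$. An orbit $\OO$ of rows of order $6$ consists of the eight rows that have a given non-zero reduction modulo $2$ and are non-zero modulo $3$. For $c\in\cM$, the number $\delta_\OO(c)$ is therefore
$$
2\beta(0)+3\beta(2)+3\beta(4)=0\qquad\text{or}\qquad2\beta(3)+3\beta(1)+3\beta(5)=0.
$$
All these $u_\OO$ are constant, whereas Proposition 3.6(vi) in the arXiv text of \cite{Sha} asserts that their divisors generate a group of rank $2$. This is why we use all of $\cA$, and why we allow values that are not units at the primes dividing $N$.
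\end{remark}

\section{Baker's inequality}\label{baker}

Let $K$ be a number field of degree $d$ and discriminant $D$. Let $S$ be a set of $s$ places of $K$ containing the infinite ones. Then $d\le2s$, so any fixed power of $d$ or $s$ is at most $C^s$. Define $p$ for $S$ as in the introduction, and put
$$
Y=\begin{cases}1&\text{if $S$ contains no finite place},\\ d^{2s}p^d&\text{otherwise}.\end{cases}
$$
For $w\in S$, the map $\eta\mapsto(d_v\log|\eta|_v)_{v\in S\setminus\{w\}}$ sends the group $\OO_S^*$ of $S$-units onto a lattice in $\R^{s-1}$, and its kernel consists of the roots of unity. The covolume of this lattice is the $S$-regulator $R(S)$, with $R(S)=1$ if $s=1$.

We need three classical estimates.
\begin{itemize}
\item[(a)] (Minkowski, Mahler; see \cite[Chapter VIII, Theorem V, and Chapter V, Lemma 8]{Ca}.) A lattice of covolume $V$ in $\R^s$ has a basis $\lambda_1,\dots,\lambda_s$ with $\prod_k\|\lambda_k\|\le(s!)^2V$. Here $\|\cdot\|$ is the $\ell^1$-norm.
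\item[(b)] (Dobrowolski \cite{Do}.) If $\eta\in K^*$ is not a root of unity, then $d\,\h(\eta)\gg(\log3d)^{-3}$.
\item[(c)] (\cite[Lemma 3]{BG}, with the bound of \cite[Satz 1]{Si69} or \cite[Theorem 1]{Lo} for the product of class number and regulator.) We have
$$
R(S)\le C^dd^{-d}\sqrt{|D|}\,(\log3|D|)^{d-1}\Pi,\qquad\text{where }\ \Pi=\prod_{v\in S,\ v\nmid\infty}\log\NN(v).
$$
\end{itemize}
We also need the standard lower bounds for linear forms in logarithms. They require no multiplicative independence.

\begin{theorem}[Matveev \cite{Ma}, Yu \cite{Yu}]\label{MY}
Let $n\ge2$, and let $\theta_1,\dots,\theta_n\in K^*$ and $b_1,\dots,b_n\in\Z$ be such that $\Lambda=\prod_k\theta_k^{b_k}\ne1$. Let $\Theta_k\ge\max\{d\,\h(\theta_k),1\}$ and $B\ge\max\{3,|b_1|,\dots,|b_n|\}$. Then for $w\in S$,
$$
-\log|\Lambda-1|_w\le\Upsilon\,\Theta_1\cdots\Theta_n\log B,\qquad
\Upsilon=\begin{cases}C^nd^3&\text{if }w\mid\infty,\\ C^nd^{2n+2}p^d&\text{if }w\nmid\infty.\end{cases}
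$$
\end{theorem}

For infinite $w$ this follows from \cite[Corollary 2.3]{Ma}, whose multiplicative form is \cite[Theorem 9.4]{BMS}. The parameters there can be taken to be $5\Theta_k$, since the principal logarithm satisfies $|\log\theta_k|\le d\,\h(\theta_k)+\pi$. For finite $w$ with ramification index $e_w$, the consequence of the Main Theorem in \cite[p.~190]{Yu}, also reproduced in \cite[Section 3]{Cai}, allows the smaller value
$$
\Upsilon=(44d)^{2n+2}n^{5/2}\log(2nd)\log(2d)\,\frac{e_w^{n-1}}{d^n}\,\frac{\NN(w)}{\log\NN(w)}.
$$

We deduce a bound valid for any element of $K^*$. The quantity $\rho$ below measures how far that element is from being an $S$-unit. The lattice in the proof is a variant of the one in \cite[Lemma 2.5]{Pa}.

\begin{proposition}\label{approx}
Let $x\in K^*$ with $x\ne1$, and put $\rho=1+\sum_{v\notin S}d_v\bigl|\log|x|_v\bigr|$. Then for $w\in S$,
$$
-\log|x-1|_w\le(Cs)^{2s}(\log3d)^{3s}\,YR(S)\,\rho\,\log(\h(x)+2).
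$$
\end{proposition}

\begin{proof}
Define a homomorphism $\lambda:\OO_S^*\times\Z\to\R^s$ by
$$
\lambda(\eta,m)=\bigl((d_v\log|\eta x^m|_v)_{v\in S\setminus\{w\}},\ m\rho\bigr).
$$
Its kernel consists of the pairs $(\omega,0)$ with $\omega$ a root of unity. Its image is a lattice of covolume $R(S)\rho$. The product formula gives
$$
d\,\h(\eta x^m)\le\sum_{v\ne w}d_v\bigl|\log|\eta x^m|_v\bigr|\le\|\lambda(\eta,m)\|.
$$
Every non-zero lattice vector has norm at least $1/\kappa$, where $\kappa=C(\log3d)^3\ge1$. This follows from $\rho\ge1$ if $m\ne0$, and from (b) if $m=0$.

Choose a basis $\lambda_k=\lambda(\eta_k,m_k)$ as in (a), and put $\theta_k=\eta_kx^{m_k}$ and $\Theta_k=\kappa\|\lambda_k\|$. Then
$$
\Theta_k\ge\max\{d\,\h(\theta_k),1\},\qquad\Theta_1\cdots\Theta_s\le\kappa^s(s!)^2R(S)\rho.
$$
Write $\lambda(1,1)=\sum_kb_k\lambda_k$ with $b_k\in\Z$. Then $x=\omega\theta_1^{b_1}\cdots\theta_s^{b_s}$ for a root of unity $\omega\in K$. By Cramer's rule and Hadamard's inequality,
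$$
|b_k|\le\frac{\|\lambda(1,1)\|\prod_{i\ne k}\|\lambda_i\|}{R(S)\rho}\le\kappa(s!)^2(2d\,\h(x)+1).
$$
So we may take $B$ with $\log B\le C^s\log(\h(x)+2)$. Now apply Theorem \ref{MY} with $n=s+1$, $\theta_n=\omega$ and $\Theta_n=b_n=1$, noting that $\Upsilon\le C^sY$.
\end{proof}

\section{The case of arbitrary level}

Assume that $\nu_\infty(G)\ge3$, and let $P$ be an $S_0$-integral point of $X_G$. Put $K=K_0(\zeta)$, and let $S$ be the set of places of $K$ above $S_0$. We keep the notation of Section \ref{baker}; the value of $p$ is the same for $S$ and $S_0$. Since $N\le2\varphi(N)^2\le2d^2$, any fixed power of $N$ is also at most $C^s$.

\subsection{Preparation for Baker's inequality}

Put $y=j(P)$ and $H=\h(P)$, and let $\tau_0\in\HH$ represent $P$. Suppose for now that
\begin{equation}\label{large}
H\ge C_1sN^{16},
\end{equation}
where $C_1$ is a sufficiently large effective absolute constant.

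Since $y$ is an $S$-integer, some $w\in S$ satisfies $\log|y|_w\ge H/s$. Extend $w$ to $\bar\Q$, and let $\sigma$ and $z$ be given by Proposition \ref{values}(ii). By \eqref{large},
$$
-\log|z|_w\ge\frac H{2sN}\ge N^{15}.
$$
For this $\sigma$, take $U$, $\gamma$ and $F$ as in Proposition \ref{unit} and \eqref{defF}. Put
$$
x=\gamma^{-1}U(P)=\prod_{a\in\cA}(\alpha_a/\gamma_{a\sigma})^{m_a}.
$$
Then $x\in K^*$, because $U\in\Q(\zeta)(X_G)$ and $P\in X_G(K)$. In $\C_w$ we have $\alpha_a=u_{a\sigma}[z]$ for all $a$, so $x=F[z]$. Lemma \ref{close} yields
\begin{equation}\label{small}
x\ne1,\qquad-\log|x-1|_w\ge\frac H{4sN}.
\end{equation}

It remains to bound $\h(x)$ and $\rho$. Proposition \ref{values}(iii) and $\sum_a|m_a|\le N^6$ give $\h(x)\ll N^7H$. If $v\notin S$, then for any extension of $v$ to $\bar\Q$, all the numbers $|\alpha_a|_v$ and $|\gamma_a|_v$ lie between $|N|_v^{12N}$ and $1$, by Proposition \ref{values}(i) and \eqref{gamma}. Thus $\bigl|\log|x|_v\bigr|\le-12N^7\log|N|_v$. We obtain
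\begin{equation}\label{size}
\log(\h(x)+2)\ll\log H,\qquad\rho\le1+12dN^7\log N\le C^s.
\end{equation}

\subsection{Using Baker's inequality}

Insert \eqref{small}, \eqref{size} and the regulator bound (c) into Proposition \ref{approx}. The result is $H\le Z\log H$, where
$$
Z=(C_2s)^{2s}(\log3d)^{3s}\,Y\,d^{-d}\sqrt{|D|}\,(\log3|D|)^{d-1}\Pi
$$
and $C_2$ is an effective absolute constant. As $\log H\le\sqrt H$, we get $H\le Z^2$, and so $H\le2Z\log Z$.

Since $d\le2s$ and $\Pi\ge4^{-s}$, we have $Z\ge(C_2/4)^{2s}$. Enlarging $C_2$, we may assume that $Z\ge C_1sN^{16}$. Then $H\le2Z\log Z$ holds also when \eqref{large} fails. Finally, $\NN(v)\le p^d$ for finite $v\in S$, so $\log Z\ll s^2p\log3|D|$. We have proved that
\begin{equation}\label{final}
\h(P)\le(Cs)^{2s}(\log3d)^{3s}\,pY\sqrt{|D|}\,\Bigl(\frac{\log3|D|}d\Bigr)^d\,\Pi.
\end{equation}

Both theorems follow by expressing this bound in terms of $K_0$ and $S_0$. For any number field $K'$, the different of $K'(\zeta)/K'$ divides $N\zeta^{N-1}$, the derivative of $T^N-1$ at $\zeta$. Taking $K'=K_0$ gives
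\begin{equation}\label{disc}
|D|\le N^d|D_0|^{[K:K_0]}\le E.
\end{equation}
Taking $K'=\Q$ gives $|D|\le N^d$ when $K=\Q(\zeta)$.

\subsection{Proof of Theorem \ref{main1}}

Here $K=\Q(\zeta)$, $d=\varphi(N)$ and $p=Y=\Pi=1$. For $N=2$, the bound \eqref{final} is an absolute constant. For $N\ge3$ we have $2s=d$, $\log3d\le2\log N$ and $\log3|D|\le2d\log N$. So \eqref{final} gives
$$
\h(P)\le C^{\varphi(N)}N^{\frac32\varphi(N)}(\log N)^{\frac52\varphi(N)}.
$$
This implies the theorem, since $(\log N)^2\le N^{10}$.\qed

\subsection{Proof of Theorem \ref{main2}}

We have $s\le s_0N$ and $d_0\le d\le d_0\varphi(N)<d_0N$. Therefore
$$
(Cs)^{2s}\,pY\le(Cd_0s_0N^2)^{2s_0N}p^{d_0N},\qquad(\log3d)^{3s}\le(3\log(d_0N))^{3s_0N}.
$$
By \eqref{disc} and $E\ge4$,
$$
\sqrt{|D|}\,\Bigl(\frac{\log3|D|}d\Bigr)^d\le d_0^{-d_0}\sqrt E\,(2\log E)^{d_0\varphi(N)}.
$$
If a finite place $v\in S$ has residue degree $f$ over $v_0\in S_0$, then
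$$
\log\NN(v)=f\log\NN(v_0)\le(4\log\NN(v_0))^f,
$$
because $f\le2^f$ and $2\log\NN(v_0)>1$. The residue degrees over a given $v_0$ add up to at most $\varphi(N)$, so
$$
\Pi\le4^{s_0N}\Bigl(\prod_{v_0\in S_0,\ v_0\nmid\infty}\log\NN(v_0)\Bigr)^{\varphi(N)}.
$$
Substitute these estimates into \eqref{final}. Since $d_0\le2s_0$, the powers of $2$, $3$ and $4$ are absorbed in $C^{2s_0N}$, and we obtain
$$
\h(P)\le(Cd_0s_0N^2)^{2s_0N}(\log(d_0N))^{3s_0N}p^{d_0N}\Delta.
$$
This proves the theorem.\qed

\end{document}
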